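# Semicontinuous envelopes and the spreading model theorem of Haydon, Odell and Rosenthal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Haydon–Odell–Rosenthal theorem relating Baire-1/2 and Baire-1/4 functions to spreading models. The proof uses no ordinal indices, gives the best $\ell_1$ constant, and also yields the converse statements.

## 0. Introduction.

Let $X$ be a separable Banach space and let $K$ be the unit ball of $X^*$, which is compact and metrizable in the weak\* topology. Each element of $X^{**}$ is a bounded function on $K$, and the regularity of these functions reflects the structure of $X$. The following classical theorem illustrates this. (The function classes are defined in §1.)

**Theorem A.**

a) [13] *$X$ contains $\ell_1$ iff some element of $X^{**}$ lies outside $B_1(K)$.*

b) ([2], see [7]) *$X$ contains $c_0$ iff some element of $X^{**}$ lies in $DBSC(K)\setminus C(K)$.*

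Haydon, Odell and Rosenthal [7] introduced two intermediate classes, defined for any compact metric space $K$:
$$C(K)\subseteq DBSC(K)\subseteq B_{1/4}(K)\subseteq B_{1/2}(K)\subseteq B_1(K).$$
Their main theorem is a local counterpart of Theorem A.

**Theorem B** [7]. *Suppose that $K$ is compact metric and that $F$ is the pointwise limit of a uniformly bounded sequence $(f_n)\subseteq C(K)$.*

a) *If $F\notin B_{1/2}(K)$, some subsequence of $(f_n)$ has a spreading model equivalent to the unit vector basis of $\ell_1$.*

b) *If $F\in B_{1/4}(K)\setminus C(K)$, some convex block subsequence of $(f_n)$ has a spreading model equivalent to the summing basis of $c_0$.*

The proof of a) in [7] first describes $B_{1/2}(K)$ by an ordinal index, using differences of closed sets and simple functions. It then builds Boolean independent sets by a tree argument, applies Ramsey's theorem, diagonalizes, and invokes Rosenthal's $\ell_1$ criterion. The proof of b) uses a quantitative form of Theorem A(b), an infinite succession of convex blockings, a diagonal sequence and one further blocking.

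The later treatments of a) known to us also go through indices. Kechris and Louveau [9] compared the various indices, Rosenthal [14] reproved the index description of $B_{1/2}(K)$, and Kiriakouli [11] obtained transfinite versions of a) from the convergence index. A model-theoretic analogue appears in [10]. The converse of b) is due to Farmaki [6].

We prove Theorem B directly from the definitions. For a), we take finitely many suprema of linear combinations of the $f_n$ and write down an approximation to $F$ in $DBSC(K)$. This shows that every spreading model $(e_i)$ of a subsequence satisfies
$$\Big\|\sum a_ie_i\Big\|\ \ge\ \operatorname{dist}\big(F,DBSC(K)\big)\sum|a_i|. \tag{0.1}$$
For b), a single application of Mazur's theorem replaces all the blockings. We use no result of [7], and Ramsey's theorem enters only through the existence of spreading models.

The idea of approximating by suprema of signed sums comes from the Jordan decomposition and its variant for truncated variation (see [12]). We have not seen Lemma 2.1 or inequality (0.1) elsewhere, although we know [6] only through its stated results. Comparing $(f_n)$ with sequences of bounded variation in b) is the strategy of [7], and the lower estimate in b) is the usual domination of the summing basis.

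§1 contains the definitions and §2 the approximation lemma. Theorem B is proved in §3. In §4, which is not needed for Theorem B, we show that (0.1) is best possible, and we deduce the converses and the characterization of $B_{1/4}(K)$ in [7, Theorem 6.1].

## 1. Definitions.

Throughout, $(K,d)$ is a compact metric space and scalars are real. Norms of functions, and distances between them, refer to the supremum norm. $B_1(K)$ consists of the pointwise limits of uniformly bounded sequences in $C(K)$.

A sequence $(h_n)_{n\ge1}\subseteq C(K)$ has *variation at most $M$* if
$$|h_1(t)|+\sum_{n=1}^\infty|h_{n+1}(t)-h_n(t)|\le M\qquad(t\in K).$$
$DBSC(K)$ is the linear space of pointwise limits $G$ of such sequences, and the norm $|G|_D$ is the infimum of the possible values of $M$. $B_{1/2}(K)$ is the uniform closure of $DBSC(K)$. $B_{1/4}(K)$ consists of the uniform limits of $|\cdot|_D$-bounded sequences.

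Every bounded lower semicontinuous function $u$ belongs to $DBSC(K)$, and
$$|u|_D\le3\|u\| \tag{1.1}$$
(cf. [5, Lemma 2.1]). Indeed, if $u\ge0$, Baire's continuous functions $h_n(t)=\inf_s\{u(s)+n\,d(s,t)\}$ are nonnegative and increase to $u$, so $|u|_D\le\|u\|$. In general, apply this to $u+\|u\|$.

The *summing basis* is given by $\|\sum_{i=1}^ka_is_i\|=\max_j|\sum_{i\le j}a_i|$. We work with the tail sums and put
$$\tau(a)=\max_{1\le j\le k}\Big|\sum_{i=j}^ka_i\Big|\qquad\text{for }a=(a_1,\dots,a_k).$$
Clearly $\frac12\tau(a)\le\|\sum a_is_i\|\le2\tau(a)$.

A *convex block subsequence* of $(f_n)$ has the form $\tilde f_n=\sum_{p\in I_n}\lambda_pf_p$. Here $I_1<I_2<\cdots$ are finite subsets of $\mathbb N$, $\lambda_p\ge0$ and $\sum_{p\in I_n}\lambda_p=1$. Convex blocking preserves uniform bounds and pointwise limits.

A seminormalized basic sequence $(x_n)$ has *spreading model* $(e_i)$ if, for all $a_1,\dots,a_k$,
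$$\Big\|\sum_{i=1}^ka_ie_i\Big\|=\lim_{\substack{n_1\to\infty\\ n_1<\dots<n_k}}\Big\|\sum_{i=1}^ka_ix_{n_i}\Big\|.$$
For each $k$ the convergence is automatically uniform over $\max|a_i|\le1$.

We need two textbook facts.

**Fact 1.1.** *A uniformly bounded sequence in $C(K)$ with a discontinuous pointwise limit has a seminormalized basic subsequence with a spreading model.*

Such a sequence has no weakly convergent subsequence. Every bounded sequence with that property has a seminormalized basic subsequence ([8]; see [1, §§1.5–1.6]). Every seminormalized basic sequence has a subsequence with a spreading model [4], [3].

**Fact 1.2.** *A uniformly bounded sequence in $C(K)$ which tends to $0$ pointwise has a convex block subsequence which tends to $0$ in norm.*

The sequence is weakly null by dominated convergence, so Mazur's theorem applies to each of its tails.

## 2. Semicontinuous Envelopes.

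**Lemma 2.1.** *Let $(f_n)\subseteq C(K)$ be uniformly bounded with pointwise limit $F$. Let $a_1,\dots,a_k$ and $\rho$ be real numbers such that*
$$\Big\|\sum_{i=1}^ka_if_{n_i}\Big\|\le\rho\qquad\text{whenever }n_1<\dots<n_k.$$
*Then $\operatorname{dist}(F,DBSC(K))\sum_{i=1}^k|a_i|\le\rho$.*

*Proof.* Put $A=\sum|a_i|$ and $\sigma=\sum a_i$. Let $u_0=0$ and
$$u_j(t)=\sup_{n_1<\dots<n_j}\ \sum_{i=1}^ja_if_{n_i}(t)\qquad(1\le j\le k,\ t\in K).$$
Each $u_j$ is bounded and lower semicontinuous, so it lies in $DBSC(K)$. Let $n_j\to\infty$ with the earlier indices fixed, and then take the supremum over those indices. This gives $u_j\ge u_{j-1}+a_jF$. Hence the functions $r_j=u_j-u_{j-1}-a_jF$ satisfy
$$r_j\ge0,\qquad\sum_{j=1}^kr_j=u_k-\sigma F\le\rho-\sigma F. \tag{2.1}$$
Define
$$G=\sum_{j=1}^k(\operatorname{sgn}a_j)(u_j-u_{j-1})\in DBSC(K). \tag{2.2}$$
Then $G-AF=\sum_j(\operatorname{sgn}a_j)r_j$, so (2.1) gives
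$$|G-AF|\le\rho-\sigma F\quad\text{on }K. \tag{2.3}$$
The same construction for $(-a_i)$ gives $G'\in DBSC(K)$ with $|G'-AF|\le\rho+\sigma F$. Thus $\|\frac12(G+G')-AF\|\le\rho$. Since $DBSC(K)$ is a linear space, the lemma follows. ∎

## 3. Theorem B.

*Proof of Theorem B(a).* Since $F\notin B_{1/2}(K)$, the number $\delta=\operatorname{dist}(F,DBSC(K))$ is positive, and $F$ is discontinuous. By Fact 1.1 we may pass to a subsequence with a spreading model $(e_i)$. If $\rho>\|\sum_{i=1}^ka_ie_i\|$, some tail of this subsequence satisfies the hypothesis of Lemma 2.1. Therefore
$$\delta\sum|a_i|\ \le\ \Big\|\sum a_ie_i\Big\|\ \le\ \sup_n\|f_n\|\sum|a_i|.\qquad∎$$

Part b) needs an observation about variation and a lemma which selects the convex blocks.

**Lemma 3.1.** *If $(h_n)$ has variation at most $M$, so does every convex block subsequence, and $\|\sum_{i=1}^ka_ih_{n_i}\|\le M\tau(a)$ whenever $n_1<\dots<n_k$.*

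*Proof.* Subsequences have variation at most $M$ by the triangle inequality. A tuple of convex blocks $(\tilde h_1,\dots,\tilde h_N)$ is a convex combination of the tuples $(h_{p_1},\dots,h_{p_N})$, $p_i\in I_i$, with weights $\lambda_{p_1}\cdots\lambda_{p_N}$. The first assertion follows by convexity. For the second, put $h_{n_0}=0$ and sum by parts:
$$\sum_{i=1}^ka_ih_{n_i}=\sum_{j=1}^k\Big(\sum_{i=j}^ka_i\Big)(h_{n_j}-h_{n_{j-1}}).\qquad∎$$

**Lemma 3.2.** *Let $(f_n)\subseteq C(K)$ be uniformly bounded with pointwise limit $F$. For $m\in\mathbb N$ let $F_m\in DBSC(K)$, $M_m>|F_m|_D$ and $\varepsilon_m=\|F-F_m\|$. There are a convex block subsequence $(g_n)$ of $(f_n)$ and, for each $m$, a sequence $(\tilde h^m_n)_n$ of variation at most $M_m$, such that*
$$\limsup_{n\to\infty}\|g_n-\tilde h_n^m\|\le\varepsilon_m. \tag{3.1}$$
*Consequently any spreading model $(e_i)$ of a subsequence of $(g_n)$ satisfies*
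$$\Big\|\sum a_ie_i\Big\|\le M_m\tau(a)+\varepsilon_m\sum|a_i|\qquad\text{for all }m. \tag{3.2}$$

*Proof.* Choose $(h^m_n)_n$ of variation at most $M_m$ converging pointwise to $F_m$. Put $c_m=2^{-m}(1+\sup_n\|f_n-h_n^m\|)^{-1}$ and
$$\varphi_n=\sum_{m=1}^\infty c_m\big(|f_n-h_n^m|-\varepsilon_m\big)^+.$$
The $m$th term is continuous, is bounded by $2^{-m}$, and tends to $0$ pointwise as $n\to\infty$. So $(\varphi_n)$ is a uniformly bounded sequence in $C(K)$ tending to $0$ pointwise. By Fact 1.2 it has convex blocks $\tilde\varphi_n$ with $\|\tilde\varphi_n\|\to0$.

Use the same sets $I_n$ and weights $\lambda_p$ to form $g_n=\tilde f_n$ and $\tilde h^m_n$. Averaging the inequality $|f_p-h_p^m|\le\varepsilon_m+\varphi_p/c_m$ over $p\in I_n$ gives
$$\|g_n-\tilde h_n^m\|\le\varepsilon_m+\|\tilde\varphi_n\|/c_m,$$
which proves (3.1). The variation bound and (3.2) now follow from Lemma 3.1. ∎

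*Proof of Theorem B(b).* Choose $M<\infty$ and functions $F_m\to F$ uniformly with $|F_m|_D<M$. Take $(g_n)$ from Lemma 3.2, with $M_m=M$. It converges pointwise to $F\notin C(K)$. By Fact 1.1 we may pass to a subsequence, still a convex block subsequence of $(f_n)$, with a spreading model $(e_i)$. Letting $m\to\infty$ in (3.2) gives $\|\sum a_ie_i\|\le M\tau(a)$.

For the lower estimate let $\rho>\|\sum_{i=1}^ka_ie_i\|$ and $1\le j\le k$. We have $\|\sum a_ig_{n_i}\|\le\rho$ for all $n_1<\dots<n_k$ with $n_1$ large enough. Keep $n_1,\dots,n_{j-1}$ fixed and let the remaining indices tend to infinity. Taking pointwise limits, we get
$$\Big\|\sum_{i<j}a_ig_{n_i}+\Big(\sum_{i\ge j}a_i\Big)F\Big\|\le\rho.$$
The first sum is continuous, so $|\sum_{i\ge j}a_i|\operatorname{dist}(F,C(K))\le\rho$. Altogether,
$$\operatorname{dist}(F,C(K))\,\tau(a)\ \le\ \Big\|\sum a_ie_i\Big\|\ \le\ M\tau(a).$$
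The distance is positive because $C(K)$ is uniformly closed. Hence $(e_i)$ is equivalent to the summing basis. ∎

## 4. Converses and a Characterization of $B_{1/4}(K)$.

Our first consequence shows that the constant in (0.1) cannot be increased for any discontinuous $F$. When $F\in B_{1/2}(K)$ it produces a spreading model not equivalent to the $\ell_1$ basis. This is the converse to Theorem B(a) found in [7, Theorem 3.7].

**Corollary 4.1.** *Let $(f_n)\subseteq C(K)$ be uniformly bounded with pointwise limit $F\notin C(K)$. Some convex block subsequence has a spreading model $(e_i)$ with*
$$\lim_{k\to\infty}\frac1k\Big\|\sum_{i=1}^k(-1)^ie_i\Big\|=\operatorname{dist}(F,DBSC(K)).$$

*Proof.* Apply Lemma 3.2 with $\varepsilon_m\to\operatorname{dist}(F,DBSC(K))$, and then Fact 1.1. For $a_i=(-1)^i$ we have $\tau(a)=1$. So (3.2) bounds the upper limit by every $\varepsilon_m$, and (0.1) bounds the lower limit. ∎

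In the next theorem, 1) ⇔ 2) is [7, Theorem 6.1]. The implication 4) ⇒ 1), which answers [7, Problem 8.1], is due to Farmaki [6]. Both now follow from the formula (2.2).

**Theorem 4.2.** *For $F\in B_1(K)$ the following are equivalent.*

1) *$F\in B_{1/4}(K)$.*

2) *There is $C<\infty$ such that for each $\varepsilon>0$ some $(S_n)_{n\ge0}\subseteq C(K)$, with $S_0=0$ and pointwise limit $F$, has the following property. For all $t\in K$ and $0\le n_1<n_2<\cdots$, those numbers $|S_{n_{j+1}}(t)-S_{n_j}(t)|$ which are at least $\varepsilon$ have sum at most $C$.*

3) *There is $\rho<\infty$ such that for each even $k$ some uniformly bounded $(f_n)\subseteq C(K)$ with pointwise limit $F$ satisfies $\|\sum_{i=1}^k(-1)^if_{n_i}\|\le\rho$ for all $n_1<\dots<n_k$.*

*If $F\notin C(K)$, they are also equivalent to*

4) *Some uniformly bounded sequence in $C(K)$ with pointwise limit $F$ has a spreading model equivalent to the summing basis.*

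*Proof.* 1) ⇒ 2). Apply Lemma 3.2 with $M_m=M$ and $\varepsilon_m\to0$. By (3.1) there are $m$ and $N$ with $\|g_n-\tilde h^m_n\|\le\varepsilon/4$ for $n>N$. Put $S_0=T_0=0$, and $S_n=g_{N+n}$, $T_n=\tilde h^m_{N+n}$ for $n\ge1$. If $|S_p(t)-S_q(t)|\ge\varepsilon$, then $|S_p(t)-S_q(t)|\le2|T_p(t)-T_q(t)|$. So $C=2M$ works.

2) ⇒ 3). Take $\varepsilon=1/k$ and $f_n=S_n$. The choice $n_1=0$, $n_2=n$ shows that $\|S_n\|\le\max(C,\varepsilon)$. Grouping the alternating sum into $k/2$ consecutive pairs bounds it by $C+1$.

3) ⇒ 1). Carry out the construction in Lemma 2.1 with $a_i=(-1)^i$, so that $A=k$ and $\sigma=0$. We have
$$u_j=(a_1+\dots+a_j)F+r_1+\dots+r_j,$$
so (2.1) gives $\|u_j\|\le\|F\|+\rho$. By (1.1), (2.2) and (2.3),
$$|G/k|_D\le6(\|F\|+\rho)\qquad\text{and}\qquad\|G/k-F\|\le\rho/k.$$
Letting $k\to\infty$ shows that $F\in B_{1/4}(K)$.

Finally, suppose $F\notin C(K)$. Then 1) ⇒ 4) is Theorem B(b). If 4) holds with spreading model $(e_i)$, then suitable tails of the sequence satisfy 3) with $\rho=1+\sup_k\|\sum_{i=1}^k(-1)^ie_i\|$. ∎

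## References

1. F. Albiac and N. J. Kalton, *Topics in Banach Space Theory*, Graduate Texts in Math. **233**, Springer (2006).
2. C. Bessaga and A. Pełczyński, *On bases and unconditional convergence of series in Banach spaces*, Studia Math. **17** (1958), 151–164.
3. B. Beauzamy and J.-T. Lapresté, *Modèles étalés des espaces de Banach*, Hermann, Paris (1984).
4. A. Brunel and L. Sucheston, *On B-convex Banach spaces*, Math. Systems Theory **7** (1974), 294–299.
5. F. Chaatit, V. Mascioni and H. Rosenthal, *On functions of finite Baire index*, J. Funct. Anal. **142** (1996); arXiv:math/9312209.
6. V. Farmaki, *On Baire-1/4 functions and spreading models*, Mathematika **41** (1994), 251–265.
7. R. Haydon, E. Odell and H. Rosenthal, *On certain classes of Baire-1 functions with applications to Banach space theory*, Lecture Notes in Math. **1470**, Springer (1991), 1–35; arXiv:math/9201236.
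8. M. I. Kadec and A. Pełczyński, *Basic sequences, biorthogonal systems and norming sets in Banach and Fréchet spaces* (Russian), Studia Math. **25** (1965), 297–323.
9. A. S. Kechris and A. Louveau, *A classification of Baire class 1 functions*, Trans. Amer. Math. Soc. **318** (1990), 209–236.
10. K. Khanaki, *On classification of continuous first order theories*, arXiv:2205.12051.
11. P. Kiriakouli, *Characterizations of spreading models of $l^1$*, Comment. Math. Univ. Carolin. **41** (2000), 79–95.
12. R. M. Łochowski, *On pathwise uniform approximation of processes with càdlàg trajectories by processes with minimal total variation*, arXiv:1106.3199.
13. E. Odell and H. Rosenthal, *A double-dual characterization of separable Banach spaces containing $\ell^1$*, Israel J. Math. **20** (1975), 375–384.
14. H. Rosenthal, *Differences of bounded semi-continuous functions, I*, arXiv:math/9406217.
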